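\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\iu}{\mathrm i}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\app}{\mathrm{app}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{KAM Tori with Arbitrarily Many Modes for the Complex Klein--Gordon Equation and Their Nonrelativistic Limit at the Optimal Rate}
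\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the cubic complex Klein--Gordon equation on the circle we construct small invariant tori on any finite set of distinct Fourier modes, distributed in any way between the two components. We prove that almost every solution in the corresponding KAM family of the coupled NLS system is the limit, uniformly for $t\in\R$, of Klein--Gordon solutions, as the speed of light $c$ tends to infinity outside a set of finite measure. The error is $O(c^{-2})$ in analytic norms, with no loss of derivatives, and no choice of Klein--Gordon solutions gives a better rate. For one mode in each component, the approximation holds for all amplitudes and all large $c$. Earlier work on this equation treated two small modes, along subsequences and with a loss of derivatives.
\end{abstract}

\tableofcontents

\section{Introduction}

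\subsection{The problem and the main results}

We study the equation
\begin{equation}\label{KG}
c^{-2}u_{tt}-u_{xx}+c^2u+a|u|^2u=0,\qquad a\in\{\pm1\},\quad u:\R\times\T\to\mathbb C,
\end{equation}
where $\T=\R/2\pi\Z$. For large $c$ its solutions are described, on bounded time intervals, by
\begin{equation}\label{uapp}
u_{\app,c}=e^{-\iu c^2t}\xi+e^{\iu c^2t}\bar\eta,
\end{equation}
where the envelopes solve
\begin{equation}\label{NLS}
2\iu\xi_t+\xi_{xx}=a(|\xi|^2+2|\eta|^2)\xi,\qquad
2\iu\eta_t+\eta_{xx}=a(|\eta|^2+2|\xi|^2)\eta .
\end{equation}
Belloni \cite{Bel} showed that this description is valid for all times on Cantor families of small two-dimensional tori, with one excited mode in each of $\xi$ and $\eta$. His error bound is $O(c^{-2})$ with a loss of four derivatives, and a fixed NLS solution is reached along a subsequence of values of $c$. He left open the case of more modes. We treat any number of modes, remove the loss of derivatives, and replace the subsequence by the complement of a set of finite measure.

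Put $h=c^{-2}$, $w_j=\sqrt{1+hj^2}$ and $\lambda_j=c^2w_j$. The diagonal variables of \eqref{KG} are defined by
\begin{equation}\label{diag}
u=\sum_j w_j^{-1/2}(\xi_je^{\iu jx}+\bar\eta_je^{-\iu jx}),\qquad
\iu u_t=\sum_j\lambda_jw_j^{-1/2}(\xi_je^{\iu jx}-\bar\eta_je^{-\iu jx}).
\end{equation}
We write $\zeta_{j,+}=\xi_j$ and $\zeta_{j,-}=\eta_j$. For functions and for pairs of sequences we use the norm $\|f\|_b=\sum e^{b|j|}|f_j|$. Since $b\ge0$ is arbitrary, these norms control all those of \cite{Bel}. An embedding $\Psi$ of $\T^d$ is an \emph{invariant torus with frequency} $\omega$ if $t\mapsto\Psi(\theta_0-\omega t)$ is a solution for every $\theta_0$.

Fix distinct integers $m_1,\dots,m_d$ and signs $\sigma_1,\dots,\sigma_d$, and let $\cS=\{m_1,\dots,m_d\}$. For $\rho\in(0,\infty)^d$, the linear torus $\mathcal I(\theta,\rho)$ has $\zeta_{m_i,\sigma_i}=\sqrt{\rho_i}\,e^{\iu\theta_i}$ and all other components zero. With $\one=(1,\dots,1)$ and an amplitude $\e>0$, set
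\begin{equation}\label{omega}
\omega(\rho)=\tfrac12(m_1^2,\dots,m_d^2)+a\e^2\mathsf T_0\rho,\qquad \mathsf T_0=\one\one^t-\tfrac12I .
\end{equation}
Stability will be decided by the polynomial
\begin{equation}\label{chi}
\chi_\rho(\mu)=\prod_{i=1}^d(\mu+x_i)\Bigl(1-\sum_{i=1}^d\frac{2x_i}{\mu+x_i}\Bigr),\qquad x_i=\tfrac12\sigma_i\rho_i .
\end{equation}

\begin{theorem}\label{main}
Fix $d\ge2$, the modes $(m_i,\sigma_i)$, and $b\ge0$. For almost every $\rho_*\in(0,\infty)^d$ there are a closed ball $B$ centred at $\rho_*$ and constants $\e_*,\kappa,C>0$ with the following property. For $0<\e<\e_*$ there are Borel sets $\cC\subset B$ and $\cC_c\subset\cC$, $c\ge\e^{-2}$, such that
\begin{equation}\label{meas}
|B\setminus\cC|\le\e^\kappa,\qquad |\cC\setminus\cC_c|\le c^{-\kappa},\qquad
\int_T^\infty|\cC\setminus\cC_c|\,dc\le T^{-\kappa}\quad(T\ge\e^{-2}),
\end{equation}
and the following statements hold.
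\begin{enumerate}[label=(\roman*)]
\item For $\rho\in\cC$, the system \eqref{NLS} has a smooth invariant torus $\Psi_\infty(\cdot,\rho)$ with frequency $\omega(\rho)$. It is Lipschitz in $\rho$, and $\sup_\theta\|\Psi_\infty-\e\mathcal I\|_b\le C\e^{3/2}$.
\item For $\rho\in\cC_c$, equation \eqref{KG} has a smooth invariant torus $\Psi_c(\cdot,\rho)$ with frequency $c^2\one+\omega(\rho)$, and $\sup_\theta\|\Psi_c-\Psi_\infty\|_b\le C\e^{-1}c^{-2}$. Let $(\xi,\eta)$ and $(\xi_c,\eta_c)$ be the solutions on the two tori with the same initial angle, and let $u_c$ be the field \eqref{diag} of the latter. Then
\begin{equation}\label{uniform}
\sup_{t\in\R}\Bigl(\|e^{\iu c^2t}(\xi_c,\eta_c)-(\xi,\eta)\|_b+\|u_c-u_{\app,c}\|_b\Bigr)\le C\e^{-1}c^{-2}.
\end{equation}
\item If $\chi_{\rho_*}$ has only real roots, both tori are linearly stable in the normal directions. Otherwise both have exactly two stable and two unstable real directions, with rates at least $\kappa\e^2$.
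\end{enumerate}
\end{theorem}

Finitely many such balls cover any given compact set of actions up to arbitrarily small measure. If all the $\sigma_i$ are equal, the roots of $\chi_\rho$ are real. The last bound in \eqref{meas} allows us to fix the NLS solution first.

\begin{theorem}\label{limit}
In the setting of Theorem \ref{main}, the following holds for almost every $\rho\in\cC$ and every solution $(\xi,\eta)$ on $\Psi_\infty(\cdot,\rho)$.
\begin{enumerate}[label=(\roman*)]
\item There is a set $E_\rho\subset\R$ of finite Lebesgue measure such that, for every $c\ge\e^{-2}$ outside $E_\rho$, equation \eqref{KG} has a quasi-periodic solution satisfying \eqref{uniform}.
\item The power $c^{-2}$ is optimal. There is $\kappa'>0$ such that, for all large $c$, every solution $u$ of \eqref{KG} on $\R\times\T$ satisfies $\sup_{t,x}|u-u_{\app,c}|\ge\kappa'c^{-2}$.
\item For every large $c$, without exception, there is $\rho_c\in\cC_c$ such that
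\[
|\rho_c-\rho|+\sup_\theta\|\Psi_c(\theta,\rho_c)-\Psi_\infty(\theta,\rho)\|_b=O(c^{-\kappa/d}).
\]
\end{enumerate}
\end{theorem}

In the configuration of \cite{Bel} no parameter has to be excluded, and the solutions need not be small.

\begin{theorem}\label{two}
Fix $m,n\in\Z$ (possibly equal), $b\ge0$ and a compact set $\mathcal Q\subset(0,\infty)^2$. There are $\kappa,C>0$ such that the following holds for all $\rho\in\mathcal Q$, $0<\e\le1$ and $c^{-2}\le\kappa\e^2$. Let
\[
\xi=\e\sqrt{\rho_1}\,e^{\iu(mx-\omega_1t+\theta_1)},\qquad \eta=\e\sqrt{\rho_2}\,e^{\iu(nx-\omega_2t+\theta_2)},
\]
with $\omega_1=\frac12m^2+a\e^2(\frac12\rho_1+\rho_2)$ and $\omega_2=\frac12n^2+a\e^2(\rho_1+\frac12\rho_2)$. This pair solves \eqref{NLS}. Equation \eqref{KG} has a real-analytic quasi-periodic solution $u_c$ with frequencies $c^2+\omega_1$, $c^2+\omega_2$, and $\sup_{t\in\R}\|u_c-u_{\app,c}\|_b\le C\e^{-1}c^{-2}$.
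\end{theorem}

In these units the error bound of \cite{Bel} is $C\e^{-9/4}c^{-2}$, with four derivatives lost. Theorem \ref{two} makes no claim about stability.

\begin{remark}
One would like $E_\rho$ to be bounded for every $d$. For $d\ge3$ we neither prove nor disprove this. The obstacles are resonances in which $c^2$ or $c$ is matched by a combination of slow frequencies of high order. The tori of Theorem \ref{main} are analytic in $x$, but we only show that they are $C^\infty$ in the angles. Remark \ref{overlap} explains why the $m_i$ are taken distinct.
\end{remark}

\subsection{Related literature}

The limit system \eqref{NLS} was derived by Masmoudi and Nakanishi \cite{MN}. The idea of obtaining an approximation for all times by matching the frequencies of two KAM tori is due to Bambusi, Belloni and Giuliani \cite{BBG}. They treat the real equation with at least three modes. Their set of NLS tori depends on $c$, and the rate $c^{-2}$ costs four derivatives. Cong, Li and Wu \cite{CLW} treat full-dimensional tori of the real equation with a convolution potential, which supplies external parameters. They reach a fixed NLS solution along sequences $c_n\ge n^2$, with rate $c^{-3/2}$ and the same loss. For the complex equation we know of no result beyond \cite{Bel}.

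Stable and unstable two-mode tori of a related NLS system were constructed by Gr\'ebert and Vila\c ca da Rocha \cite{GV}, who also suggest that higher-dimensional tori should exist. Our corotating coordinates come from \cite{GV,Bel}, and the use of the actions as parameters goes back to Kuksin and P\"oschel \cite{KP}. Infinite-dimensional tori without external parameters are known for the scalar NLS \cite{BGR,BP}. We do not consider them here.

We also use several classical ideas. Norms built on the supremum of the coefficients appear in \cite{Bou05}, and angle-dependent normal forms in \cite{Kuk}. Bourgain \cite{Bou97} showed that tori can persist without second Melnikov conditions. The resonant rotations in Lemma \ref{AR} are Eliasson's \cite{Eli}. The treatment of asymptotically linear frequencies follows \cite{Pos,BBP}, and the frequency is kept fixed by Kolmogorov's translation of the actions. Theorem \ref{two} rests on the fact that symmetries can remove the small divisors; compare \cite{BB}.

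\subsection{Organization of the paper and outline of the proof}

Two difficulties shape the proof. First, when there are many modes in both components, the torus couples $\xi_j$ to $\eta_j$ through slow harmonics, with strength of order $w_j^{-1}$. As $j$ varies, this strength sweeps $(0,1]$ in steps of size $O(1/c)$. One cannot expect second Melnikov conditions between $\xi_j$ and $\eta_j$ to hold uniformly in $c$. We impose none. The whole angle-dependent $2\times2$ block stays in the normal form, and we invert the homological operator by almost reducibility.

Second, a sum $\lambda_j+\lambda_{j'}$ with $|j|\gtrsim c$ can be close to a multiple of $c^2$, as noted in \cite{BBG,Bel}. A fixed threshold for these divisors would only give an exceptional set of $c$ of density zero. We first reduce the terms that produce them to size $O(c^{-2})$, and we bring those terms into the iteration late. By then the threshold is a negative power of $c$, which gives the integral bound in \eqref{meas}.

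Section \ref{s2} introduces a norm that controls, in one estimate, the size of a Hamiltonian, its dependence on $\rho$, and its distance from its NLS counterpart. Section \ref{s3} contains the Birkhoff normal form. Sections \ref{s4}--\ref{s6} contain the homological equation, the iteration and the measure estimates. The theorems are proved in Section \ref{s7}.

\medskip\noindent\textbf{Notation.} In the proof of Theorems \ref{main} and \ref{limit}, $\e$ is small and $c\ge\e^{-2}$. Constants may depend on the modes, on $b$ and on $\rho_*$, but not on $\e$, $c$ or the step of the iteration. We write $D=-\iu\partial_\theta$, and $|k|$ is the Euclidean norm.

\section{The Hamiltonian structure}\label{s2}

\subsection{Coordinates}

Replace $\zeta$ by $\e\zeta$ and use the time $\e^2t$. Then \eqref{KG} becomes $\iu\dot\zeta=\partial_{\bar\zeta}H$, where
\[
H=\e^{-2}\Lambda+V,\qquad \Lambda=\sum_{j,\sigma}\lambda_j|\zeta_{j,\sigma}|^2,\qquad V=\frac a{8\pi}\int_\T|u|^4dx .
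\]
Write $\zeta^+=\zeta$ and $\zeta^-=\bar\zeta$. The monomial $\prod_l\zeta_{j_l,\sigma_l}^{\varsigma_l}$ has \emph{momentum} $\sum\varsigma_lj_l$ and \emph{mass} $\sum\varsigma_l$. All our Hamiltonians contain only monomials of zero momentum. We call a Hamiltonian \emph{slow} if its monomials also have zero mass. Let $V^0$ be the slow part of $V$.

We treat \eqref{NLS} as the case $h=0$, in which $w_j=1$, $\lambda_j=j^2/2$ and $V=V^0$. Put
\begin{align*}
\tilde\lambda_j&=\lambda_j-c^2,&\Omega&=\e^{-2}(c^2\one+\omega(\rho))&&(h>0),\\
\tilde\lambda_j&=j^2/2,&\Omega&=\e^{-2}\omega(\rho)&&(h=0).
\end{align*}
Then $0\le j^2/2-\tilde\lambda_j\le hj^4$. Let $(\mathsf T_h)_{ii'}=(\mathsf T_0)_{ii'}/(w_{m_i}w_{m_{i'}})$. The matrix $\mathsf T_0$ has eigenvalues $d-\frac12$ and $-\frac12$, so we may define $\rho^h$ by
\begin{equation}\label{rhoh}
\e^{-2}\lambda_{m_i}+a(\mathsf T_h\rho^h)_i=\Omega_i .
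\end{equation}
It is affine in $\rho$, and $\rho^h=\rho+O(h/\e^2)$. Introduce symplectic coordinates by
\[
\zeta_{m_i,\sigma_i}=(\rho_i^h+y_i-p_i\bar p_i)^{1/2}e^{\iu\theta_i},\qquad
\zeta_{m_i,-\sigma_i}=p_ie^{\iu\theta_i},\qquad
\zeta_{j,\sigma}=z_{j,\sigma}\quad(j\notin\cS).
\]
The equations of motion are $\dot F=\{F,H\}$, where
\[
\{F,G\}=\partial_yF\cdot\partial_\theta G-\partial_\theta F\cdot\partial_yG-\iu\sum_{Z\in\{p_i,\,z_{j,\sigma}\}}(\partial_ZF\,\partial_{\bar Z}G-\partial_{\bar Z}F\,\partial_ZG).
\]
Up to a constant, $\Lambda=\sum\lambda_{m_i}y_i+\sum\lambda_j|z_{j,\sigma}|^2$. The harmonic $e^{\iu k\cdot\theta}$ has momentum $n(k)=\sum m_ik_i$ and mass $k\cdot\one$. The variables $Y=(y,p,\bar p)$ have zero momentum and zero mass.

\subsection{Norms}

Expand a Hamiltonian as
\[
F=\sum_{k,l,q}\ \sum_{\alpha=(\alpha_1,\dots,\alpha_q)}F_{k,l}^\alpha\,e^{\iu k\cdot\theta}Y^lz_{\alpha_1}\cdots z_{\alpha_q}.
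\]
Here $z_{(j,\sigma,\varsigma)}=z_{j,\sigma}^\varsigma$, and the coefficients are symmetric in $\alpha$. Let $|\alpha|$ be the sum of the $|j|$ occurring in $\alpha$, and let $w(\alpha)$ be the largest of the corresponding $w_j$, with $w(\varnothing)=1$. Fix $r>0$ so small that $6r+36r^2<\frac12\min_i\rho_{*,i}$. We take the ball $B$ small enough that $\rho_i^h>\frac34\rho_{*,i}$. For $0\le s\le5r$ define a strong and a weak norm:
\begin{align*}
\|F\|_s&=\sum_{k,l,q}e^{s|k|+(b+1)|n(k)|}(r+s)^{|l|+q}(1+|n(k)|)^4\sup_\alpha w(\alpha)^{1/2}|F^\alpha_{k,l}|,\\
\|F\|^*_s&=\sum_{k,l,q}e^{s|k|+(b+1)|n(k)|}(r+s)^{|l|+q}\sup_\alpha(1+|\alpha|)^{-4}|F^\alpha_{k,l}|.
\end{align*}
We compare objects $F,F'$ attached to two parameter values $(\rho,h)$ and $(\rho',h')$. There are two kinds of \emph{pairs}:
\begin{enumerate}[label=(\Roman*)]
\item $h'=h$ and $\Delta=|\rho-\rho'|$; differences are measured in $\|\cdot\|_s$;
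\item $\rho'=\rho$, $h'=0<h$ and $\Delta=h/\e^2$; differences are measured in $\|\cdot\|^*_s$.
\end{enumerate}
Define $\tn F_s$ as $\|F\|_s+\|F'\|_s$ plus $\Delta^{-1}$ times the norm of $F-F'$. The last term is omitted for a single parameter value. The same notation applies to vectors and matrices. \emph{An estimate in $\tn\cdot$ is meant for both kinds of pairs unless we say otherwise.}

\begin{lemma}\label{bracket}
We have $\tn{\{F,G\}}_s\le C(\tau\tau')^{-1}\tn F_{s+\tau}\tn G_{s+\tau'}$ for $\tau,\tau'>0$. Consequently, if $\cD=\{\cdot,W\}+v\cdot\partial_y$, then
\begin{equation}\label{Lie}
\tn{\cD^nF}_{s-\tau}\le n!\,\bigl(C\tau^{-2}(\tn W_s+\tn v)\bigr)^n\tn F_s .
\end{equation}
\end{lemma}

\begin{proof}
Each derivative costs $1/\tau$ or $1/\tau'$. In the sum over $z$, momentum conservation in $G$ determines the contracted index, up to four choices, from the harmonic $k_G$ and the other indices of $G$. So the suprema of the coefficients multiply. The weights in $k$ are submultiplicative, and the index $\alpha$ of the resulting monomial satisfies $w(\alpha)\le w(\alpha_F)w(\alpha_G)$. This proves the estimate in the strong norm. Momentum conservation also gives
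\[
1+|\alpha_F|\le1+|\alpha|+|n(k_G)|\le(1+|\alpha|)(1+|n(k_G)|).
\]
Hence $\|\{F,G\}\|_s^*\le C(\tau\tau')^{-1}\|F\|^*_{s+\tau}\|G\|_{s+\tau'}$. Now use $\{F,G\}-\{F',G'\}=\{F-F',G\}+\{F',G-G'\}$. For \eqref{Lie}, apply the estimate $n$ times with losses $\tau/(2n)$ and $\tau/2$.
\end{proof}

Let $\ell^1_*$ be the $\ell^1$ space with weight $e^{(b+1)|j|}(1+|j|)^4$. By Young's inequality and momentum conservation, a Hamiltonian of finite strong norm has a bounded analytic vector field on smaller complex domains, with $z\in\ell^1_*$. So the convergent Lie series $e^{\cD}F$ is the composition of $F$ with a symplectic map.

To keep track of the embeddings we add variables $\bar e_{j,\sigma}$, $j\in\Z$, which Poisson commute with everything. In the norms, the momentum and the mass they count like $\bar z_{j,\sigma}$. Lemma \ref{bracket} is unchanged. The function
\begin{equation}\label{O}
O=\sum_{j,\sigma}w_j^{-1/2}\,\bar e_{j,\sigma}\zeta_{j,\sigma}
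\end{equation}
is slow, and $\tn O_{5r}\le C$.

\section{The unperturbed tori}\label{s3}

\subsection{Birkhoff normal form}

A slow quartic monomial with indices $j_1,\dots,j_4$ and signs $\varsigma=(+,+,-,-)$ is \emph{paired} if $\{j_1,j_2\}=\{j_3,j_4\}$.

\begin{lemma}\label{quartic}
Consider a quartic monomial of zero momentum, and let $\mathsf D=\sum\varsigma_l\lambda_{j_l}$.
\begin{enumerate}[label=(\alph*)]
\item If it is slow, is not paired, and has an index in $\cS$, then $|\mathsf D|\ge\frac12$.
\item If $h>0$ and it is not slow, then $|\mathsf D|^{-1}\prod_lw_{j_l}^{-1/2}\le2h\,(\max_lw_{j_l})^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume $j_1\in\cS$. Regard $\lambda$ as a function of a real variable. Then
\[
\mathsf D=\int_0^{j_3-j_1}\!\!\int_0^{j_4-j_1}\lambda''(j_1+t+t')\,dt\,dt' .
\]
The integrand is positive, and it is at least $\frac12$ for $|t|,|t'|\le1$.

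(b) If the mass is $\pm4$, then $|\mathsf D|\ge4c^2$. Otherwise $\pm\mathsf D=\lambda_{j_1}+\lambda_{j_2}+\lambda_{j_3}-\lambda_{j_4}$ with $j_4=j_1+j_2+j_3$, and we may assume $w_{j_1}\le w_{j_2},w_{j_3}$. Since $\lambda_{j_4}\le\lambda_{j_2}+\lambda_{j_3}+c|j_1|$, we get $|\mathsf D|\ge\lambda_{j_1}-c|j_1|\ge c^2/(2w_{j_1})$. After one largest weight is removed, two of the remaining three are at least $w_{j_1}$. The claim follows.
\end{proof}

Let $\mathsf P_j=(|\xi_j|^2+|\eta_j|^2)/w_j$ and $\mathsf C_j=\xi_j\bar\eta_j/w_j$, with sums $\mathsf P$ and $\mathsf C$. With $X=\sum w_j^{-1/2}\xi_je^{\iu jx}$ and $X'=\sum w_j^{-1/2}\eta_je^{\iu jx}$, we have $V^0=\frac a{8\pi}\int(|X|^4+|X'|^4+4|X|^2|X'|^2)$. As in \cite{Bel}, its paired part is
\begin{equation}\label{Z}
Z_4=a\Bigl(\tfrac12\mathsf P^2-\tfrac14\sum_j\mathsf P_j^2+|\mathsf C|^2-\tfrac12\sum_j|\mathsf C_j|^2\Bigr).
\end{equation}
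Call $p,\bar p,z,\bar z$ the \emph{normal} variables. Let $\Pi$ project onto the monomials which have degree at most two in the normal variables and do not contain $y$, or have degree at most one in them and are linear in $y$. Put $\hat p_i=\bar p_i$ if $\sigma_i=+$, and $\hat p_i=p_i$ otherwise. Then
\[
w_{m_i}\mathsf P_{m_i}=\rho_i^h+y_i,\qquad w_{m_i}\mathsf C_{m_i}=(\rho_i^h+y_i-p_i\bar p_i)^{1/2}\hat p_i .
\]
Using \eqref{rhoh}, we find that, up to a constant, $\e^{-2}\Lambda+\Pi Z_4$ equals
\begin{equation}\label{N0}
N_0=\Omega\cdot y+\sum_{j\notin\cS,\sigma}(\e^{-2}\lambda_j+a_j)|z_{j,\sigma}|^2+M_0(p,\bar p),
\end{equation}
where
\[
a_j=\frac a{w_j}\sum_i\frac{\rho_i^h}{w_{m_i}},\qquad
M_0=a\Bigl|\sum_i\frac{\sqrt{\rho_i^h}}{w_{m_i}}\hat p_i\Bigr|^2-\frac a2\sum_i\frac{\rho_i^h}{w_{m_i}^2}|p_i|^2 .
\]
The Hessian of $Z_4$ in $y$, at zero normal variables, is $a\mathsf T_h$.

\begin{proposition}\label{BNF}
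There is a symplectic map $\Phi_0$ such that, up to a constant,
\[
H\circ\Phi_0=N_0+P_0+Q_0+R_0 .
\]
Here $P_0=\Pi P_0$ and $Q_0=(1-\Pi)Q_0$ are slow, and
\[
\tn{P_0}_r+\tn{O\circ\Phi_0-O}_r\le C\e^2,\qquad\tn{Q_0}_r\le C,\qquad\tn{R_0}_r\le C\e^2h .
\]
The $\theta$-average of $\partial_y^2Q_0$ at $Y=z=0$ is $a\mathsf T_h+O(\e^2)$. For $h=0$ we have $R_0=0$, and $\Phi_0$ preserves slow functions.
\end{proposition}

\begin{proof}
Consider a quartic polynomial in $\zeta$ whose symmetric coefficients are bounded by $A(\max w_{j_l})^{-1/2}$. In the new variables it has strong norm at most $CA$ and is Lipschitz in $\rho^h$, because the square roots expand in absolutely convergent series. We make three Lie transforms, each with a fixed loss in $s$. The first two are the identity when $h=0$.

\emph{First step.} By Lemma \ref{quartic}(b), the solution of $\{\e^{-2}\Lambda,W_1\}=V^0-V$ has size $C\e^2h$ for pairs of kind (I). By \eqref{Lie}, it transforms $H$ into $\e^{-2}\Lambda+V^0+R'$, where $R'$ has the same size.

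\emph{Second step.} The monomials of $R'$ of nonzero mass with $|k|+|\alpha|\le c^{1/2}$ have divisors $|\sum k_i\lambda_{m_i}+\sum\varsigma\lambda_j|\ge c^2/2$. We remove them by a generator $W_2$ of size $C\e^4h^2$. The other monomials of nonzero mass have weak norm at most $Cc^{-2}\cdot\e^2h$ after a loss in $s$. We obtain $\e^{-2}\Lambda+V^0+R''+R$, where $R''$ is slow. Both $R''$ and $R$ have size $C\e^2h$ for pairs of kind (I), and $\|R\|^*\le C\e^2h^2$. Since $\Delta=h/\e^2$ for kind (II), we have for both kinds
\[
\tn R\le C\e^2h,\qquad\tn{R''}+\tn{W_1}+\tn{W_2}\le C\e^2 .
\]

\emph{Third step.} We remove the monomials of $V^0$ covered by Lemma \ref{quartic}(a). Their coefficients and divisors differ from those at $h=0$ by $O(h(1+\sum|j_l|)^4)$, and $\rho^h-\rho=O(\Delta)$. So $\tn{V^0}\le C$, and the slow generator satisfies $\tn{W_3}\le C\e^2$. The remaining unpaired monomials are quartic in $z$ and go into $Q_0$, together with $(1-\Pi)Z_4$. The slow remainder has size $C\e^2$ and is split by $\Pi$. We let $R_0$ be the transform of $R$.
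\end{proof}

\begin{remark}\label{overlap}
Suppose that some index is excited in both components and that at least one other index is excited. Then the linear torus is not even invariant under $Z_4$, since $\mathsf C\ne0$ at its generic points. If an index $j$ is excited only in $\xi$, then $|\dot\eta_j|=|\mathsf C\xi_j|/w_j\ne0$ there, and symmetrically for $\eta$. If all indices are doubly excited, then $\frac d{dt}|\xi_j|^2=2a\operatorname{Im}(\mathsf C\bar{\mathsf C}_j)$ is not identically zero. The only other overlapping configuration is the case $m=n$ of Theorem \ref{two}.
\end{remark}

\subsection{The finite block}

For a real quadratic form $M(p,\bar p)$, let $\operatorname{spec}M$ be the spectrum of $-\iu\{M,\cdot\}$ acting on linear forms. It is invariant under $\mu\mapsto-\mu$ and $\mu\mapsto\bar\mu$. For $h=0$, the flow of $M_0$ is
\[
\iu\,\dot{\hat p}=-a\operatorname{diag}(\sigma_i)\bigl(\sqrt\rho\sqrt\rho^{\,t}-\tfrac12\operatorname{diag}(\rho_i)\bigr)\hat p .
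\]
By the determinant formula for a rank-one perturbation, $\operatorname{spec}M_0=\{\pm\mu_1,\dots,\pm\mu_d\}$, where the $\mu_i$ are the roots of $\chi_\rho$.

\begin{lemma}\label{generic}
For almost every $\rho$, the $2d$ numbers $\pm\mu_i$ are distinct, and at least $d-2$ of the $\mu_i$ are real. Moreover, none of
\[
\mu_i,\qquad2\mu_i,\qquad\mu_i-\mu_{i'}\ \ (i\ne i'),\qquad\mu_i+\mu_{i'}\ \ (i\ne i',\ d\ge3)
\]
belongs to $\{\frac12\rho\cdot k:k\in\Z^d\}$.
\end{lemma}

\begin{proof}
Take the $x_i$ distinct. The last factor of \eqref{chi} has a zero between any two consecutive poles whose residues have the same sign. The sign changes at most once along the poles. This gives $d-2$ real roots, and $d-1$ (hence $d$) if all the $\sigma_i$ agree.

Fix distinct nonzero $x_1,\dots,x_{d-1}$. Let $\pi=\prod_{i<d}(\mu+x_i)$, and let $\chi'$ be the polynomial \eqref{chi} for these $d-1$ numbers. Then
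\[
\chi=\mu\chi'+x_d(\chi'-2\pi).
\]
We have $\chi'(-x_i)\ne0$ and $\chi'(0)-2\pi(0)=(1-2d)\pi(0)\ne0$. So $\mu\chi'$ and $\chi'-2\pi$ are coprime, and $\chi$ is irreducible in $(\mu,x_d)$. The $\mu_i$ are therefore $d$ distinct branches of an algebraic function of $x_d$, permuted transitively by analytic continuation. As $x_d\to\infty$, one branch is $x_d+O(1)$ and the others are bounded.

Each of the countably many relations to be excluded holds for finitely many $x_d$, unless some combination in the list is identically an affine function $f(x_d)$. We show that this is impossible.
\begin{itemize}
\item If one branch were affine, all branches would coincide.
\item If $\mu_i\pm\mu_{i'}=f$, then by transitivity every branch satisfies this identity with some partner. The unbounded branch shows that $f$ has slope $1$. With the minus sign, a bounded branch gives slope $0$ or $-1$. With the plus sign, every bounded branch equals $f$ minus the unbounded one, which is impossible for $d\ge3$.
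\end{itemize}
Finally, for $d=2$ we have $\mu_1+\mu_2=x_1+x_2$, which is almost everywhere nonzero.
\end{proof}

Fix $\rho_*$ as in Lemma \ref{generic}, with rationally independent components. For small $B$ and $\e$, all the forms $M$ occurring below are close to $M_0(\rho_*)|_{h=0}$. Their eigenvalues are therefore simple and Lipschitz in $M$, and the diagonalizing matrices have bounded condition numbers. At most four eigenvalues are nonreal, and these have the form $\pm\mu,\pm\bar\mu$. Hence:
\begin{equation}\label{imag}
\parbox{0.82\textwidth}{the imaginary part of an eigenvalue, or of a sum of two eigenvalues, is either zero or at least $1/C$ in modulus.}
\end{equation}

\section{The homological equation}\label{s4}

\subsection{Normal forms and Melnikov conditions}

Set $\vartheta=10^{-3}$ and
\[
\delta_\nu=\e^{(5/4)^\nu},\qquad\gamma_\nu=\delta_\nu^\vartheta,\qquad s_\nu=r\vartheta^{2\nu},\qquad K_\nu=s_\nu^{-1}\log(1/\delta_\nu).
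\]
Then $K_{\nu+1}=LK_\nu$ with $L=\frac54\vartheta^{-2}$. For small $\e$, any fixed power of $K_\nu$ is smaller than any fixed power of $1/\delta_\nu$, uniformly in $\nu$. We use this without comment.

For $h>0$, let $\nu_1\ge1$ be the last index with $\delta_\nu\ge2h$. For $h=0$, put $\nu_1=\infty$. The remainder $R_0$ will enter the iteration at step $\nu_1$. A monomial of zero momentum is \emph{admissible} at step $\nu$ if it is slow or if $\nu\ge\nu_1$. Let
\[
\Gamma_\nu=\{k:n(k)=0,\ k\cdot\one=0\}\quad(\nu\le\nu_1),\qquad\Gamma_\nu=\{k:n(k)=0\}\quad(\nu>\nu_1).
\]
The normal forms are
\[
N_\nu=\Omega\cdot y+\e^{-2}\sum_{j,\sigma}\lambda_j|z_{j,\sigma}|^2+\tilde N_\nu,\qquad
\tilde N_\nu=\sum_{j,\sigma,\sigma'}A_{j,\nu}(\theta)_{\sigma\sigma'}z_{j,\sigma}\bar z_{j,\sigma'}+M_\nu(p,\bar p).
\]
The $2\times2$ matrices $A_{j,\nu}$ are Hermitian for real $\theta$, have harmonics in $\Gamma_\nu$, and $A_{j,0}=a_jI$. In this section we are given $N_0,\dots,N_\nu$ with
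\begin{equation}\label{incr}
\tn{\tilde N_{\nu'+1}-\tilde N_{\nu'}}_{s_{\nu'+1}}\le\delta_{\nu'}^{0.9}\qquad(\nu'<\nu).
\end{equation}

A monomial in the range of $\Pi$ has a \emph{label}. It consists of the harmonic $k$ and of at most two \emph{slots}: a slot $(j,\varsigma)$ for each factor $z_{j,\sigma}^\varsigma$, and a slot $p$ for each factor $p_i$ or $\bar p_i$. The following labels are \emph{retained}:
\[
(k;(j,+),(j,-))\ \text{ for every }k,\qquad(0;p,p),\qquad(0;\varnothing).
\]
The other admissible labels are \emph{active}.

Let $C_0$ be an upper bound for all the numbers $|a_j|+2$. Put $\Sigma_{j,0}=\{a_j\}$. For $\nu\ge1$, compress $\Omega\cdot D+A_{j,\nu}$ to the harmonics $k\in\Gamma_\nu$ with $|k|\le K_\nu$. Let $\Sigma_{j,\nu}$ be the set of eigenvalues $e$ of this Hermitian matrix with $|e|\le C_0$ if $h>0$, and with $|e|\le C_0+1$ if $h=0$. The \emph{divisors} of a label are the numbers
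\begin{equation}\label{div}
\mathsf D=\Omega\cdot k+\sum_{\text{slots }(j,\varsigma)}\varsigma(\e^{-2}\lambda_j+e)+\sum_{\text{slots }p}\mu,\qquad e\in\Sigma_{j,\nu},\quad\mu\in\operatorname{spec}M_\nu,
\end{equation}
with independent choices in each slot. The labels \emph{tested} at step $\nu$ are:
\begin{itemize}
\item the active labels with $\frac12K_{\nu+1}<|k|\le K_{\nu+2}$;
\item if $\nu=0$, all active labels with $|k|\le K_2$;
\item if $\nu=\nu_1$, also all active labels of nonzero mass with $|k|\le K_{\nu+2}$.
\end{itemize}
Condition $(\mathrm M_\nu)$ requires that all divisors of the tested labels satisfy
\begin{equation}\label{Mel}
|\mathsf D|\ge\gamma_\nu\quad(h>0),\qquad\qquad|\mathsf D|\ge g_\nu:=2\gamma_0L^{-(3d+2)\nu}\quad(h=0).
\end{equation}
For small $\e$ we have $g_\nu\ge2\gamma_\nu$. The stronger condition for $h=0$ will be inherited by the Klein--Gordon divisors.

\subsection{Almost reducibility of the blocks}

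For vector- or matrix-valued functions of $\theta$, put $|A|_s=\sum_ke^{s|k|}\|A_k\|$.

\begin{lemma}\label{AR}
Assume $(\mathrm M_0),\dots,(\mathrm M_\nu)$. For every $j\notin\cS$ there are a unitary $U_j(\theta)$ and a Hermitian $F_j(\theta)$, with harmonics in $\Gamma_\nu$, and real numbers $\beta_{j,1},\beta_{j,2}$ such that
\begin{gather}
U_j^*(\Omega\cdot D+A_{j,\nu})U_j=\Omega\cdot D+\operatorname{diag}(\beta_{j,1},\beta_{j,2})+F_j,\label{conj}\\
|U_j|_{s_\nu}\le\delta_\nu^{-\vartheta},\qquad|F_j|_{s_\nu}\le\delta_\nu^{1/2},\qquad|\beta_{j,l}|\le C_0-1 .\notag
\end{gather}
Moreover, if $e$ is taken in $\{\beta_{j,1},\beta_{j,2}\}$ in \eqref{div}, then $|\mathsf D|\ge\gamma_\nu/2$ for \emph{all} active labels with $|k|\le K_{\nu+2}$.
\end{lemma}

\begin{proof}
For $\nu=0$ take $U_j=I$, $F_j=0$ and $\beta_{j,l}=a_j$. We pass from $\nu$ to $\nu+1$. We omit $j$, and write $\delta,\gamma,K$ for $\delta_\nu,\gamma_\nu,K_\nu$ and $\mathsf B$ for $\operatorname{diag}(\beta_1,\beta_2)$.

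\emph{The conjugation.} By the inductive hypothesis, $|\Omega\cdot k|\ge\gamma/2$ for $k\in\Gamma_\nu$ with $0<|k|\le2K$. So at most one $k_*\in\Gamma_\nu$ with $|k_*|\le K$ satisfies
\[
|\Omega\cdot k_*+\beta_1-\beta_2|<\gamma/4 .
\]
Let $F^{\rm res}$ consist of the diagonal of the mean of $F$ and, if $k_*$ exists, of the harmonic $k_*$ of $F_{12}$ and the harmonic $-k_*$ of $F_{21}$. If $k_*$ does not exist, we put $k_*=0$ in what follows. Let $F'$ be the part of $F-F^{\rm res}$ with $|k|\le K$.

The equation $(\Omega\cdot D)X+[\mathsf B,X]=-F'$ has an anti-Hermitian solution with $|X|_{s_\nu}\le C\delta^{1/2}/\gamma$. Conjugation by $e^X$ turns the right side of \eqref{conj} into $\Omega\cdot D+\mathsf B+F^{\rm res}$, up to an error of size $\delta^{1-2\vartheta}$ in $|\cdot|_{s_{\nu+1}}$. Indeed, the quadratic terms are $O(\delta/\gamma)$, and the harmonics $|k|>K$ gain a factor $e^{-(s_\nu-s_{\nu+1})K}\le\delta^{0.9}$.

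Next conjugate by $E=\operatorname{diag}(e^{\iu k_*\cdot\theta},1)$, which satisfies $|E|_{s_{\nu+1}}\le2\delta^{-\vartheta^2}$. The main part becomes $\Omega\cdot D$ plus a constant Hermitian matrix. We diagonalize that matrix by a constant unitary $E'$ and put $U^+=Ue^XEE'$. Then
\[
|U^+|_{s_{\nu+1}}\le4\delta^{-\vartheta-\vartheta^2}\le\delta_{\nu+1}^{-\vartheta}.
\]
We add $U^{+*}(A_{\nu+1}-A_\nu)U^+$ to the error. By \eqref{incr},
\[
|F^+|_{s_{\nu+1}}\le C\delta^{1-2\vartheta-2\vartheta^2}+C\delta^{0.9-5\vartheta/2}\le\delta_{\nu+1}^{1/2}.
\]
By Weyl's inequality, up to order,
\begin{equation}\label{shift}
(\beta_1^+,\beta_2^+)=(\beta_1+\Omega\cdot k_*,\ \beta_2)+O(\delta^{1/2}).
\end{equation}
So $\max_l|\beta_l|$ grows by at most $\gamma$ at this step, and $\sum_\nu\gamma_\nu<1$.

\emph{Tested labels.} Each column of $U^+$ is a unit vector of $L^2(\T^d;\mathbb C^2)$ which $\Omega\cdot D+A_{\nu+1}-\beta_l^+$ maps to a vector of norm at most $\delta_{\nu+1}^{1/2}$. Its harmonics with $|k|>K_{\nu+1}$ have norm at most $\delta_{\nu+1}^{1-\vartheta}$. The truncation commutes with $\Omega\cdot D$, and $A_{\nu+1}$ is bounded. Hence $\operatorname{dist}(\beta_l^+,\Sigma_{j,\nu+1})\le3\delta_{\nu+1}^{1/2}$. The claim for the labels tested at step $\nu+1$ follows from $(\mathrm M_{\nu+1})$.

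\emph{The other labels.} An untested active label has $|k|\le\frac12K_{\nu+2}$ and was already active at step $\nu$. By \eqref{shift} and \eqref{incr}, each of its divisors is within $C\delta^{1/2}$ of a divisor at step $\nu$ with the same slots and a harmonic $k'$, where $k'-k\in\Gamma_\nu$ and $|k'-k|\le2K$. This label is active too: if there is a slot $(j,\varsigma)$, being retained does not depend on $k$, and otherwise $k'=k$. Since $|k'|\le K_{\nu+2}$, we get $|\mathsf D|\ge\gamma/2-C\delta^{1/2}\ge\gamma_{\nu+1}/2$.
\end{proof}

\subsection{The regularized inverse}

For $W$ with active labels, write
\begin{equation}\label{L}
\{N_\nu,W\}=\cL W-\partial_\theta\tilde N_\nu\cdot\partial_yW .
\end{equation}
The operator $\cL$ preserves the slots and the factor $y$ of each monomial. We use the inverse
\[
\cG=(\cL+\delta_\nu^{1/3})^{-1}.
\]
It preserves reality, and its definition does not involve the matrices $U_j$. This is what allows us to compare different parameter values.

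\begin{lemma}\label{inverse}
Assume $(\mathrm M_0),\dots,(\mathrm M_\nu)$. Let $F$ have active labels, let $\tau=s_\nu/100$, and let $\tau\le s\le s_\nu$. Then $\tn{\cG F}_{s-\tau}\le\delta_\nu^{-11\vartheta}\tn F_s$.
\end{lemma}

\begin{proof}
Fix the slots and the factor $y$. The corresponding coefficients form a function of $\theta$ with values in a space of bounded dimension. On it, $-\iu\cL$ is $\Omega\cdot D$ plus a tensor sum with one matrix for each slot. This matrix is $\e^{-2}\lambda_j+A_{j,\nu}$ for $(j,+)$, minus its complex conjugate for $(j,-)$, and $-\iu\{M_\nu,\cdot\}$ for $p$.

Conjugate by the tensor product of the matrices $U_j$, $\bar U_j$ and of the diagonalizer of $M_\nu$. This costs $C\delta_\nu^{-4\vartheta}$ and turns $\cL+\delta_\nu^{1/3}$ into $\mathsf L+\mathsf F$. Here $|\mathsf F|_{s_\nu}\le C\delta_\nu^{1/2}$, and $\mathsf L$ is diagonal with entries $\iu\mathsf D+\delta_\nu^{1/3}$, where $\mathsf D$ runs over the divisors of Lemma \ref{AR}. By \eqref{imag}, every entry has modulus at least $\delta_\nu^{1/3}$. Hence
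\[
(\mathsf L+\mathsf F)^{-1}=\mathsf L^{-1}(1+\mathsf F\mathsf L^{-1})^{-1},
\]
and the second factor has norm at most $2$ in $|\cdot|_{s'}$ for $s'\le s_\nu$. The entries of $\mathsf L$ with $|k|\le K_{\nu+2}$ have modulus at least $\gamma_\nu/4$. For the others, a loss of $\tau/10$ in the width gains $e^{-\tau K_{\nu+2}/10}\le\delta_\nu$. So $\mathsf L^{-1}$ has norm at most $4/\gamma_\nu$ with that loss.

For fixed slots, $n(k)$, $w(\alpha)$ and $|\alpha|$ are constant. Exchanging the sum over $k$ with the supremum over the slots costs $C\tau^{-d}$ and a further loss of $\tau/10$. Thus $\cG$ has norm at most $C\tau^{-d}\delta_\nu^{-5\vartheta}$, with loss $\tau/5$, in both the strong and the weak norm.

For a pair we use
\[
\cG F-\cG'F'=\cG(F-F')-\cG(\cL-\cL')\cG'F' .
\]
By Lemma \ref{bracket}, the contribution of $\tilde N_\nu-\tilde N_\nu'$ to $\cL-\cL'$ is bounded by $C\tau^{-2}\Delta$. For kind (I), the remaining contribution is $(\Omega-\Omega')\cdot\partial_\theta$, with $|\Omega-\Omega'|\le C\Delta$. For kind (II), $\cG'F'$ is slow, so the terms $\e^{-2}c^2$ cancel on it. What remains is multiplication by $\iu\e^{-2}\sum\varsigma(\tilde\lambda_j-j^2/2)=O(\Delta|\alpha|^4)$. This maps the strong norm to the weak norm with bound $C\Delta$. The lemma follows.
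\end{proof}

\section{The KAM iteration}\label{s5}

Let $\cC_h^\nu$ be the set of $\rho\in B$ for which $(\mathrm M_0),\dots,(\mathrm M_{\nu-1})$ hold. These sets are defined inductively, together with the following objects.

\begin{proposition}\label{iteration}
For $\rho\in\cC_h^\nu$ there is a symplectic map $\Phi_\nu$ such that, up to a constant,
\[
H\circ\Phi_\nu=N_\nu+P_\nu+Q_\nu+R_\nu .
\]
Here $P_\nu=\Pi P_\nu$ and $Q_\nu=(1-\Pi)Q_\nu$ are admissible, and $R_\nu=0$ if $h=0$ or $\nu\ge\nu_1$. Put $O_\nu=O\circ\Phi_\nu$. For all pairs at which these objects are defined,
\begin{gather*}
\tn{P_\nu}_{s_\nu}\le\delta_\nu,\qquad\tn{R_\nu}_{s_\nu}\le C\e^2h,\\
\tn{\tilde N_{\nu+1}-\tilde N_\nu}_{s_{\nu+1}}+\tn{Q_{\nu+1}-Q_\nu}_{s_{\nu+1}}+\tn{O_{\nu+1}-O_\nu}_{s_{\nu+1}}\le\delta_\nu^{0.9}.
\end{gather*}
\end{proposition}

\begin{proof}
Proposition \ref{BNF} gives the case $\nu=0$. Assume $(\mathrm M_\nu)$ and drop the index $\nu$. Split the range of $\Pi$ into three parts. Let $\Pi_\sharp$ project onto the active labels. Let $\langle\cdot\rangle$ be the mean of the coefficient of $y$. Let $[\cdot]$ project onto the other retained monomials. We ignore constants. With $\cD=\{\cdot,W\}+v\cdot\partial_y$, we look for $W$ and $v\in\R^d$ such that
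\begin{equation}\label{hom}
W=-\cG\,\Pi_\sharp(P+\cD Q),\qquad\langle P+\cD Q\rangle=0 .
\end{equation}

This system is triangular. Give $y$ degree two and the normal variables degree one, and write $W=W^0+\dots+W^3$. The Hamiltonian $Q$ has degree at least three, and its part of degree three does not contain $y$. Hence $\cD Q$ has degree at least two, and $\Pi\cD Q$ depends only on $W^0$, $W^1$ and $v$. So $W^0$ and $W^1$ are determined by $P$. The second equation then determines $v$, because its matrix is the averaged Hessian $a\mathsf T_h+O(\e^{0.9})$. Finally the first equation gives $W^2$ and $W^3$.

We have used $\cG$ at most twice in succession. Lemmas \ref{bracket} and \ref{inverse} give
\[
\tn W_{0.9s_\nu}+\tn v\le\delta^{0.95}.
\]
Let $E=-\partial_\theta\tilde N\cdot\partial_yW$. Its monomials are either retained or cubic in the normal variables. By \eqref{L} and \eqref{hom},
\[
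P+\cD N+\cD Q=[P+\cD Q+E]-\delta^{1/3}W+(1-\Pi)(\cD Q+E).
\]
In particular $\cD(N+P+Q)$ has size at most $\delta^{0.94}$, although $N$ is unbounded. By \eqref{Lie}, the remainder
\[
\mathcal E=\cD P+\sum_{n\ge2}\frac1{n!}\cD^n(N+P+Q)
\]
satisfies $\tn{\mathcal E}_{s_\nu/2}\le\delta^{1.8}$. We compose $\Phi_\nu$ with the time-one map of $\cD$ and set
\begin{align*}
\tilde N_+&=\tilde N+[P+\cD Q+E],&P_+&=-\delta^{1/3}W+\Pi\mathcal E,\\
Q_+&=Q+(1-\Pi)(\cD Q+E+\mathcal E),&R_+&=e^{\cD}R .
\end{align*}
Since $\frac13+0.95>\frac54$, we have $\tn{P_+}_{s_{\nu+1}}\le\frac12\delta_{\nu+1}$. The increments of $\tilde N$, $Q$ and $O_\nu$ are at most $\delta^{0.93}$. The norm of $R$ grows by a factor at most $1+\delta^{0.9}$. All these operations preserve slow functions when $N$, $P$ and $Q$ are slow.

If $\nu+1=\nu_1$, we add $\Pi R_+$ to $P_+$ and $(1-\Pi)R_+$ to $Q_+$, and reset $R_+$ to zero. This is allowed because $C\e^2h\le h\le\frac12\delta_{\nu_1}$.
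\end{proof}

The scheme involves no choices, so all its objects are Borel functions of $(\rho,c)$. We record the consequences needed below. For a single parameter value,
\begin{equation}\label{decay}
|A_{j,\nu}|_0\le Cw_j^{-1/2}.
\end{equation}
For pairs of kind (I) and (II) respectively,
\begin{align}
\operatorname{Lip}_\rho(A_{j,\nu}-a_jI)&\le C\e^{0.9},&\operatorname{Lip}_\rho M_\nu&\le C,\label{lip}\\
|A_{j,\nu}-A'_{j,\nu}|_0&\le C\Delta(1+|j|)^4,&|M_\nu-M'_\nu|&\le C\Delta .\label{cmp}
\end{align}

\section{Measure estimates}\label{s6}

Define
\[
\cC=\bigcap_\nu\cC_0^\nu,\qquad\cC_c=\cC\cap\bigcap_\nu\cC_h^\nu .
\]
We use the parameter $\varpi=a\mathsf T_0\rho$, for which $\Omega\cdot k=\varpi\cdot k+\text{const}$.

\subsection{Single divisors}

\begin{lemma}\label{large}
There is $C_1$ with the following property. Let $K\ge1$, and suppose that $h=0$ or $c\ge C_1K$. If an active label with $|k|\le K$ has a divisor with $|\mathsf D|<1$, then one of the following holds.
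\begin{enumerate}[label=(\alph*)]
\item The label is slow, and $|j|\le C_1K$ in all its slots.
\item We have $h>0$ and, after reversing all signs if necessary, the slots are $(j,+)$ and $(j',+)$, with
\begin{equation}\label{pair}
k\cdot\one\le-3,\qquad j+j'=-n(k),\qquad|\lambda_j+\lambda_{j'}+c^2k\cdot\one|\le C_1K .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell\in\Z$ be the mass of the label. Then $|c^2\ell+\sum\varsigma\tilde\lambda_j|\le CK$, with $C$ independent of $C_1$. The first term is absent if $h=0$. We use
\[
|j|/4\le\tilde\lambda_j\le j^2/2,\qquad\tfrac12\min(|x|,c)\le|\lambda'(x)|\le c,
\]
where $c=\infty$ if $h=0$.

If there is at most one slot $(j,\varsigma)$, momentum gives $|j|\le CK$. Then $\tilde\lambda_j\le c^2/4$, so $\ell=0$.

If the slots are $(j,+)$ and $(j',-)$, then $0<|j-j'|\le CK$. Hence $|\tilde\lambda_j-\tilde\lambda_{j'}|\le CcK\le c^2/4$, and $\ell=0$. If $|j|$ or $|j'|$ exceeded $C_1K$, we would have $|\tilde\lambda_j-\tilde\lambda_{j'}|\ge C_1K/4$, which is impossible for large $C_1$.

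If the slots are $(j,+)$ and $(j',+)$, then $\ell>0$ is impossible, and $\ell=0$ gives (a). If $\ell<0$, then $k\cdot\one=\ell-2\le-3$, which gives (b).
\end{proof}

We number the eigenvalues of the compressions increasingly. Each label then has at most $CK_\nu^{2d}$ divisors, which are functions on $\cC_h^\nu$.

\begin{lemma}\label{strip}
There is $k_0$ such that the following holds. Suppose that $|k|>\frac12K_{\nu+1}$, or that $\nu=0$ and $|k|\ge k_0$. Then each divisor satisfies $|\{\rho\in\cC_h^\nu:|\mathsf D|<g\}|\le Cg$ for all $g>0$.
\end{lemma}

\begin{proof}
By \eqref{lip} and Weyl's inequality, the eigenvalues $e$ are Lipschitz in $\varpi$ with constant $K_\nu+C$, and with constant $C$ if $\nu=0$. The $\mu$ are Lipschitz with constant $C$. So on each line parallel to $k$, the difference quotients of $\operatorname{Re}\mathsf D$ are at least $|k|/2$. Apply Fubini's theorem.
\end{proof}

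\subsection{The Schr\"odinger system}

\begin{proposition}\label{mNLS}
If $B$ is small enough, then $|B\setminus\cC|\le\e^{\vartheta/2}$.
\end{proposition}

\begin{proof}
First take $\nu=0$ and $|k|<k_0$. By Lemma \ref{large}, only finitely many labels matter. They are slow, so the terms $a\sum\rho_i$ in \eqref{omega} and \eqref{N0} cancel. Hence
\[
\mathsf D\in\tfrac12\e^{-2}\Z+f(\rho),\qquad f(\rho)=-\tfrac a2\rho\cdot k+\sum_{\text{slots }p}\mu .
\]
We claim that $f(\rho_*)\ne0$.
\begin{itemize}
\item If there is no slot $p$, then $k\ne0$, since a slow label with $k=0$ and no slot $p$ is retained. So $\rho_*\cdot k\ne0$.
\item If there is one slot $p$, apply Lemma \ref{generic}.
\item If there are two, then $k\ne0$ and $n(k)=k\cdot\one=0$, which forces $d\ge3$. Either the two eigenvalues cancel and $\rho_*\cdot k\ne0$, or Lemma \ref{generic} applies.
\end{itemize}
Shrink $B$ so that these finitely many functions $f$ are bounded away from zero. This does not affect $k_0$. For small $\e$, these labels then satisfy \eqref{Mel} on all of $B$.

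By Lemma \ref{large}, at most $CK_{\nu+2}^{3d+1}$ other divisors matter at step $\nu$. Lemma \ref{strip} gives
\[
|B\setminus\cC|\le C\sum_\nu K_{\nu+2}^{3d+1}g_\nu\le CK_0^{3d+1}\gamma_0\le\e^{\vartheta/2}.\qedhere
\]
\end{proof}

\subsection{The Klein--Gordon equation}

\begin{proposition}\label{mKG}
For $T\ge\e^{-2}$ there is a set $\mathcal X_T\subset[T,2T]$ with $|\mathcal X_T|\le(\log T)^C$ such that, for $c\in[T,2T]$,
\[
|\cC\setminus\cC_c|\le Cc^{-4}+(\log c)^Cc^{-\vartheta}\,\mathbb I_{\mathcal X_T}(c).
\]
\end{proposition}

\begin{proof}
Let $\nu_2\ge\nu_1$ be the last index with $\gamma_\nu\ge c^{-20}$. Then $\nu_2\le C\log\log c$. Since $\e\ge c^{-1/2}$, we have
\[
K:=K_{\nu_2+2}\le(\log c)^C,\qquad\Delta=h/\e^2\le c^{-1},\qquad g_\nu\ge c^{-\vartheta}(\log c)^{-C}\quad(\nu\le\nu_2).
\]
For $\nu\le\nu_2$, we need only consider the two cases of Lemma \ref{large}.

\emph{Step 1: case (a) excludes nothing.} Let $\rho\in\cC\cap\cC_h^\nu$, and compare with $h'=0$. By \eqref{cmp}, the compression defining $\Sigma_{j,\nu}$ is within $C\Delta K^4$ of the compression of $\Omega\cdot D+A'_{j,\nu}$. Since $A'_{j,\nu}$ is slow, the latter is block diagonal with respect to the mass $k\cdot\one$. Its block of mass zero is the NLS compression. The other blocks have spectrum outside $[-c^2/2,c^2/2]$. So every point of $\Sigma_{j,\nu}$ is within $C\Delta K^4$ of $\Sigma'_{j,\nu}$. This is why the window was taken larger for $h=0$.

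The terms $c^2$ cancel in a slow divisor, and the same label is tested for $h=0$. Therefore
\[
|\mathsf D|\ge g_\nu-C\Delta K^4\ge g_\nu/2\ge\gamma_\nu .
\]

\emph{Step 2: case (b) occurs for few values of $c$.} Let $\mathcal X_T$ be the set of $c\in[T,2T]$ for which \eqref{pair} has a solution with $|k|\le K$. Here $K$ may be replaced by its bound $(\log T)^C$. Condition \eqref{pair} gives
\[
|w_j+w_{j'}+k\cdot\one|\le CKT^{-2}.
\]
There are at most $CK^3T$ possible triples $(k\cdot\one,j,j')$, because $|j+j'|\le CK$ and $|j|\le CKT$. The function $w_j+w_{j'}$ decreases in $c$, and $c\,\partial_cw_j=-(w_j-w_j^{-1})$. Where $w_j+w_{j'}\ge\frac52$, its derivative is therefore at most $-1/(5T)$. Each triple thus contributes an interval of length at most $CK/T$, and $|\mathcal X_T|\le CK^4$.

\emph{Step 3: case (b) excludes few values of $\rho$.} These labels are not slow, so they are tested only for $\nu\ge\nu_1$, where $\gamma_\nu\le c^{-\vartheta}$. In \eqref{pair}, the indices $j,j'$ have opposite signs and moduli at least $c/2$. For fixed $k$, changing $j$ by one changes $\lambda_j+\lambda_{j'}$ by at least $c/2$. So there are $O(1)$ labels for each $k$.

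For $\nu>\nu_1$, Lemma \ref{strip} applies to them. For $\nu=\nu_1$, the harmonic $k$ may be small, and we vary $\varpi$ in the direction $\one$ instead. All harmonics in $\Gamma_{\nu_1}$ have zero mass, so the term $\Omega\cdot D$ in the compression does not change. Also
\[
a\sum_i\rho_i=\frac{\varpi\cdot\one}{d-1/2},
\]
so the derivative of $a_j$ in this direction is at most $\frac{2d}{2d-1}+O(h)\le\frac43+O(h)$. By \eqref{lip} and the min--max principle, the difference quotients of $\mathsf D$ are at most
\[
-3+\tfrac83+O(\e^{0.9})\le-\tfrac14 .
\]
Each divisor therefore excludes measure at most $C\gamma_\nu$. The steps $\nu_1\le\nu\le\nu_2$ exclude at most $(\log c)^Cc^{-\vartheta}$ in total, and nothing if $c\notin\mathcal X_T$.

\emph{Step 4: $\nu>\nu_2$.} Write $\gamma=\gamma_\nu<c^{-20}$ and $J=c\gamma^{-1/2}$. By Lemma \ref{strip}, the labels with all $|j|\le J$ exclude measure at most
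\[
CK_{\nu+2}^{3d}J\gamma\le CK_{\nu+2}^{3d}\gamma^{1/4}.
\]
Consider a label with some $|j|>J$. By momentum it has two slots $(j,\varsigma)$ and $(j',\varsigma')$. If $\varsigma=\varsigma'$, then $|\mathsf D|\ge1$, because $\lambda_j\ge cJ$ is much larger than $c^2K_{\nu+2}$.

If $\varsigma=-\varsigma'$, then $j$ and $j'$ have the same sign and moduli at least $J/2$. We have
\[
\e^{-2}\bigl|\lambda_j-c|j|\bigr|\le c^4/|j|\le C\gamma^{1/4},
\]
and \eqref{decay} gives $|A_{j,\nu}|_0\le C\gamma^{1/4}$. The same bounds hold for $j'$. So each $e$ is within $C\gamma^{1/4}$ of some $\Omega\cdot k'$ with $k'\in\Gamma_\nu$ and $|k'|\le K_\nu$. Consequently
\[
\mathsf D=\Omega\cdot k''\pm\e^{-2}c\,n(k'')+O(\gamma^{1/4}),\qquad0<|k''|\le2K_{\nu+2}.
\]
The main term is affine in $\varpi$ with gradient $k''$, and it does not depend on $j$. All these labels together exclude measure at most $CK_{\nu+2}^d\gamma^{1/4}$. The sum over $\nu>\nu_2$ is at most $\sum\gamma_\nu^{1/5}\le Cc^{-4}$.
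\end{proof}

\section{The nonrelativistic results}\label{s7}

\subsection{Proof of Theorem \ref{main}}

The bounds \eqref{meas} follow from Propositions \ref{mNLS} and \ref{mKG}. For the integral, sum over dyadic intervals.

\emph{The tori.} Let $\rho\in\bigcap_\nu\cC_h^\nu$, and put $\zeta^\nu(\theta)=\Phi_\nu(\theta,0,0)$, expressed in the variables $\zeta$. By \eqref{O} and momentum conservation, the restriction of $O_\nu$ to $Y=z=0$ is
\[
\sum_{k,\sigma}w_{n(k)}^{-1/2}\,\bar e_{n(k),\sigma}\,\hat\zeta^\nu_\sigma(k)\,e^{\iu k\cdot\theta},\qquad\text{where}\quad
\zeta^\nu_{j,\sigma}(\theta)=\sum_{n(k)=j}\hat\zeta^\nu_\sigma(k)e^{\iu k\cdot\theta}.
\]
By Proposition \ref{iteration}, the derivatives of order $q$ of $\zeta^{\nu+1}-\zeta^\nu$ are bounded in $\ell^1_*$ by $C_qs_{\nu+1}^{-q}\delta_\nu^{0.9}$. So $\zeta^\nu$ converges in $C^\infty(\T^d;\ell^1_*)$ to a map $\zeta^{(h)}$. It is $C^1$-close to $\mathcal I$ and hence an embedding.

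On $Y=z=0$ we have $\{O_\nu,N_\nu+Q_\nu\}=-\Omega\cdot\partial_\theta O_\nu$, while $\{O_\nu,P_\nu\}=O(s_\nu^{-2}\delta_\nu)$. Also $R_\nu=0$ for large $\nu$. Passing to the limit in $\{O_\nu,H\circ\Phi_\nu\}=\{O,H\}\circ\Phi_\nu$ shows that $\zeta^{(h)}$ is an invariant torus with frequency $\Omega$. We undo the scaling and set $\Psi_\infty=\e\zeta^{(0)}$ and $\Psi_c=\e\zeta^{(h)}$. The estimates for pairs of kind (I), together with Proposition \ref{BNF}, give the rest of (i).

\emph{The comparison.} Let $\rho\in\cC_c$. Since $\tn{O_\nu}_0\le C$ for pairs of kind (II),
\[
\sum_{k,\sigma}\frac{e^{(b+1)|n(k)|}}{(1+|n(k)|)^4}\,\bigl|w_{n(k)}^{-1/2}\hat\zeta^{(h)}_\sigma(k)-\hat\zeta^{(0)}_\sigma(k)\bigr|\le\frac{Ch}{\e^2}.
\]
The spare factor $e^{|n(k)|}$ absorbs the polynomial. Since $|1-w_j^{-1/2}|\le hj^2$ and $\zeta^{(h)}$ is bounded in $\ell^1_*$, the factor $w_{n(k)}^{-1/2}$ may be dropped. Thus $\sup_\theta\|\Psi_c-\Psi_\infty\|_b\le Ch/\e$.

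For $h=0$ the functions $O_\nu$ are slow, so $\Psi_\infty(\theta+\phi\one)=e^{\iu\phi}\Psi_\infty(\theta)$. Hence
\[
e^{\iu c^2t}(\xi_c,\eta_c)(t)-(\xi,\eta)(t)=e^{\iu c^2t}(\Psi_c-\Psi_\infty)\bigl(\theta_0-(c^2\one+\omega)t\bigr).
\]
Together with \eqref{diag}, this proves \eqref{uniform}.

\emph{Stability.} The map added at step $\nu$ is $\delta_\nu^{0.9}$-close to the identity on a complex neighbourhood of size $s_{\nu+1}$ of the real zero section. By Cauchy's estimates, the differentials of $\Phi_\nu$ and their inverses converge uniformly along that section. The limit conjugates the linearized flow to that of $N_\infty+Q_\infty$.

The Hamiltonian $Q_\infty$ has no term that is linear in $y$ and in the normal variables. So the normal variables evolve under $N_\infty$ alone. The matrices $A_{j,\infty}$ are Hermitian, and therefore each $|z_{j,+}|^2+|z_{j,-}|^2$ is conserved. The block $M_\infty$ has simple eigenvalues close to the roots of $\chi_{\rho_*}$ and their negatives. By the symmetry of its spectrum, those close to real roots are real. Otherwise there is exactly one nonreal quadruple, whose imaginary parts have modulus at least $1/C$. Returning to the original time proves (iii).\qed

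\subsection{Proof of Theorem \ref{limit}}

(i) Let $E_\rho=\{c\ge\e^{-2}:\rho\notin\cC_c\}$. By Fubini's theorem and \eqref{meas}, $\int_\cC|E_\rho|\,d\rho<\infty$. So $|E_\rho|<\infty$ for almost every $\rho$, and Theorem \ref{main}(ii) applies to every $c\ge\e^{-2}$ outside $E_\rho$.

(iii) Let $\rho$ be a density point of $\cC$. For large $c$, the ball of radius $Cc^{-\kappa/d}$ about $\rho$ meets $\cC$ in measure greater than $c^{-\kappa}$. It therefore contains a point $\rho_c\in\cC_c$. Now use Theorem \ref{main}(ii) and the Lipschitz dependence of $\Psi_\infty$ on $\rho$.

(ii) Choose $i$ with $m_i\ne0$, so that $\omega_i\ne0$. Replacing $u$ by $\bar u$ if necessary, we may assume $\sigma_i=+$. We may also assume that $\delta:=\sup|u-u_{\app,c}|\le1$. Let $\mathcal K(u)$ denote the left side of \eqref{KG}. By \eqref{NLS},
\[
\mathcal K(u_{\app,c})=he^{-\iu c^2t}\xi_{tt}+he^{\iu c^2t}\bar\eta_{tt}+ae^{-3\iu c^2t}\xi^2\eta+ae^{3\iu c^2t}\bar\xi\bar\eta^2 .
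\]
Fix $\varphi\in C_c^\infty(\R)$ with $\varphi\ge0$ and $\int\varphi=1$, and put
\[
\mathcal M_Tf=\frac1{2\pi T}\iint\varphi(t/T)\,e^{-\iu m_ix+\iu(c^2+\omega_i)t}f\,dx\,dt .
\]
We let $T\to\infty$ with $c$ fixed. The linear part of \eqref{KG} has the bounded symbol $m_i^2-2\omega_i-h\omega_i^2$ at this frequency. Since $\mathcal K(u)=0$, integration by parts gives
\[
|\mathcal M_T\mathcal K(u_{\app,c})|\le C\delta+o(1).
\]
On the other hand, $\xi$ and $\eta$ have bounded derivatives of all orders. Two integrations by parts in $t$ show that the last three terms of $\mathcal K(u_{\app,c})$ contribute $O(h^2)$. The first contributes $-h\omega_i^2\mathcal M_T(e^{-\iu c^2t}\xi)+o(1)$. By Theorem \ref{main}(i), $|\mathcal M_T(e^{-\iu c^2t}\xi)|\ge\frac12\e\sqrt{\rho_i}$. Hence
\[
C\delta\ge\tfrac12\e\sqrt{\rho_i}\,\omega_i^2h-O(h^2),
\]
which proves (ii).\qed

\subsection{Proof of Theorem \ref{two}}

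Substitution shows that $(\xi,\eta)$ solves \eqref{NLS}. Put
\[
\phi_1=mx-(c^2+\omega_1)t+\theta_1,\qquad\phi_2=nx-(c^2+\omega_2)t+\theta_2 .
\]
We look for a solution of the form
\[
u=\e e^{\iu\phi_1}v(\phi_1+\phi_2),\qquad v(\phi)=\sum_lv_le^{\iu l\phi},\quad v_l\in\R .
\]
We work in the real Banach algebra with norm $\sum_le^{(1+b|m|+b|n|)|l|}|v_l|$. The function $u_{\app,c}$ corresponds to $v^*=\sqrt{\rho_1}+\sqrt{\rho_2}\,e^{-\iu\phi}$. Equation \eqref{KG} becomes $\mathsf D_lv_l+a\e^2(|v|^2v)_l=0$, where
\[
\mathsf D_l=c^2+(m+l(m+n))^2-h\bigl((2l+1)c^2+\omega_1+l(\omega_1+\omega_2)\bigr)^2 .
\]
We have
\[
\mathsf D_0=-a\e^2(\rho_1+2\rho_2)-h\omega_1^2,\qquad\mathsf D_{-1}=-a\e^2(2\rho_1+\rho_2)-h\omega_2^2 .
\]
For $l\ne0,-1$ we have $\mathsf D_l=-4l(l+1)c^2+O(l^2)$, so $|\mathsf D_l|\ge c^2$ when $\kappa$ is small.

Divide the equations with $l=0,-1$ by $a\e^2$, and the others by $\mathsf D_l$. On bounded sets, the resulting map is $O(h/\e^2)$-close in $C^1$ to the map with components
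\[
(|v|^2v)_0-(\rho_1+2\rho_2)v_0,\qquad(|v|^2v)_{-1}-(2\rho_1+\rho_2)v_{-1},\qquad v_l\quad(l\ne0,-1).
\]
This map vanishes at $v^*$, and its differential there is block triangular. The diagonal blocks are the identity and
\[
\begin{pmatrix}2\rho_1&4\sqrt{\rho_1\rho_2}\\4\sqrt{\rho_1\rho_2}&2\rho_2\end{pmatrix},
\]
whose determinant is $-12\rho_1\rho_2\ne0$. For $h/\e^2\le\kappa$, the contraction principle gives a solution $v=v^*+O(h/\e^2)$, uniformly in $\rho\in\mathcal Q$. Multiplying by $\e$ proves the theorem.\qed

\end{document}
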